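\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conditions}{Conditions}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cmax}{\mathcal{C}_{\max}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}

\title{Sharp exponential bounds for inhomogeneous random graphs\\ with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a rank-1 inhomogeneous random graph, two vertices are joined with a probability determined by
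the product of their weights. For weights with a finite third moment, Safsafi showed that at
position $f$ in or just above the critical window, the giant component has its expected size and
weight outside an event of probability $A\exp(-f/A)$. We prove concentration bounds with absolute
constants for every weight vector and every supercritical parameter. They cover the size, weight
and excess of the giant component and of the small components. When no single vertex dominates,
we also find the exact large deviation exponents of the weight of the giant, in both tails, and we
obtain its Gaussian fluctuations. Power-law weights are included. In Safsafi's setting, as
$f\to\infty$, a relative error $\delta\le 2/3$ has probability
$\exp(-(1+o(1))\delta^2(1-\delta)f^3/C^2)$, where $C=\EE[W^3]/\EE[W]$. The proofs use an
exploration process that is a sum of independent terms.
\end{abstract}

\noindent\textbf{\textit{Index terms---}} Random graphs, Inhomogeneous, Giant component, Large deviations

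\section{Introduction}

\subsection{The model}
Let $\mathbf W=(w_1,\dots,w_n)$ be positive weights with sum $\ell_n$, and let $p>0$. In the graph
$G(\mathbf W,p)$, distinct vertices $i$ and $j$ are adjacent with probability $1-e^{-pw_iw_j}$,
independently over pairs. A component $\cC$ has a \emph{size} $|\cC|$, a \emph{weight}
$w(\cC)=\sum_{i\in\cC}w_i$, and an \emph{excess} $\Exc(\cC)$, which is its number of edges minus
$|\cC|-1$. We write $\cC_1$ for the component of largest weight and $\Cmax$ for the component of
largest size. Ties are broken by vertex labels.

We always assume that the graph is supercritical:
$$\nu:=p\sum_i w_i^2>1 .$$
By concavity there is then a unique $\theta>0$ with $\theta=\sum_i w_i(1-e^{-p\theta w_i})$. Put
$$y_i=p\theta w_i,\qquad q_i=1-e^{-y_i},\qquad \lambda(y)=y\,(1-e^{-y}-ye^{-y}),$$
and
$$N=\sum_i q_i,\qquad \Sigma=\sum_i\Big(y_i-q_i-\frac{y_iq_i}{2}\Big),\qquad
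\Lambda=\sum_i\lambda(y_i).$$
We shall see that $\theta$, $N$ and $\Sigma$ are the typical weight, size and excess of $\cC_1$, and
that $\Lambda$ governs the probability of a deviation. Looking at $y\to0$ and $y\to\infty$ shows
that, up to absolute constants,
\begin{equation}\label{eq:lambda}
\lambda(y)\asymp\min(y,y^3),\qquad \Sigma\asymp\Lambda .
\end{equation}
We use \eqref{eq:lambda} constantly. A vertex is \emph{light} if $y_i\le1$ and \emph{heavy}
otherwise. The proofs also involve $m=p\theta^2=\sum_iy_iq_i$ and $M=\sum_iy_i$. Note that
$pw_iw_j=y_iy_j/m$, and that
\begin{equation}\label{eq:M}
\Lambda\le m\le M,\qquad N\le M\le\nu N,\qquad M\asymp N+\Lambda .
\end{equation}
Here $M\le\nu N$ reads $Mm\le N\sum_iy_i^2$. This is Chebyshev's sum inequality, with weights
$y_i$, for the oppositely ordered sequences $y_i$ and $q_i/y_i$.

\subsection{Definition of the exploration process}
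Let $G^*$ be the multigraph with a Poisson$(y_iy_j/m)$ number of edges between $i\neq j$ and a
Poisson$(y_i^2/2m)$ number of loops at $i$, all independent. Erasing loops and merging parallel
edges gives $G(\mathbf W,p)$. We write $\Exc^*\ge\Exc$ for the excess in $G^*$.

We explore $G^*$ with a queue. Independently, give each edge and loop a uniform label in $[0,1]$,
and each vertex $j$ an exponential variable $\xi_j$ of rate $y_j$. One server treats the vertices
in order of arrival, and spends time $y_i/m$ on vertex $i$. The queue starts empty, and vertices
arrive in two ways.
\begin{itemize}
\item When a fraction $x$ of the service of $i$ has elapsed, any unexamined edge or loop at $i$
with label $x$ is examined. Its other end arrives, unless it has already done so.
\item When the total idle time of the server reaches $\xi_j$, vertex $j$ arrives, unless it has
already done so.
\end{itemize}
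Each busy period $[g(\cC),d(\cC))$ explores one component $\cC$. Its duration is
$$b(\cC)=\frac1m\sum_{i\in\cC}y_i=\frac{w(\cC)}{\theta},$$
which we call the \emph{length} of $\cC$. We write $b_1=b(\cC_1)$. With $T_i$ the arrival time of
$i$, the \emph{exploration process} is
$$Z(r)=\sum_i y_i\one(T_i\le r)-mr=\sum_i y_i\big(\one(T_i\le r)-rq_i\big),\qquad r\ge0 .$$
Thus $Z(r)/m$ is the work in the system minus the idle time so far. In particular $Z\le0$ whenever
the server is idle. Call $H(\cC)=-Z(g(\cC)-)$ the \emph{depth} of $\cC$. Components are explored in
order of increasing depth, and
\begin{equation}\label{eq:depth}
Z\ge-H(\cC)\ \text{ on }[0,d(\cC)],\qquad Z(d(\cC))=-H(\cC).
\end{equation}

Up to scaling, $Z$ is Limic's version \cite{Li} of the breadth-first walk of \cite{Al,AL}. Queues
are used for these graphs in \cite{BDW}. The following lemma is known; see \cite{Li}, \cite{MR} and
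\cite{CL} for its three parts. We include the short argument.

\begin{Lemma}\label{lem:explore}
\begin{enumerate}[(i)]
\item The $T_i$ are independent exponential variables with rates $y_i$.
\item Given $G^*$, the depths $H(\cC)$ are independent exponential variables with rates $b(\cC)$.
\item Given $(T_i)$, the variables $\Exc^*(\cC)$ are independent and Poisson, with means
$\int_{g(\cC)}^{d(\cC)}(Z(r)+H(\cC))\,dr$.
\end{enumerate}
\end{Lemma}
\begin{proof}
During the service of $i$, the edges from $i$ to an unserved vertex $j$ are examined at the points
of a fresh Poisson process of rate $y_j$. Since $\xi_j$ is memoryless, an absent vertex $j$ arrives
at rate $y_j$ whatever the past. This gives (i). Part (ii) follows from
$H(\cC)=m\min_{j\in\cC}\xi_j$.

The excess counts the loops and the edges whose other end is already waiting when they are
examined. These have no influence on the queue. The edges appear at rate
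$\sum_{j\text{ waiting}}y_j$. The mean number $y_i^2/2m$ of loops at $i$ is the integral, over the
service of $i$, of $m$ times its residual service time. These two integrands add up to $Z+H(\cC)$,
which gives (iii).
\end{proof}

\subsection{Conditions and main theorems}
The first four theorems need no conditions. They hold for all $n$, $\mathbf W$ and $p$ with
$\nu>1$, and for all $0<\delta\le1$, with an absolute constant $A$.

\begin{Theorem}[\textbf{Size and weight of the giant component}]\label{thm:giant}
We have
\begin{align*}
\PP\big(|w(\cC_1)-\theta|\ge\delta\theta\big)&\le A\exp\Big(\frac{-\delta^2\Lambda}{A}\Big),\\
\PP\big(\big||\cC_1|-N\big|\ge\delta N\big)&\le A\exp\Big(\frac{-\delta^2\min(\Lambda,N)}{A}\Big).
\end{align*}
\end{Theorem}
By \eqref{eq:M}, $\min(\Lambda,N)\ge\Lambda/\nu$.

\begin{Theorem}[\textbf{The excess of the giant component}]\label{thm:excess}
We have
$$\PP\big(|\Exc(\cC_1)-\Sigma|\ge\delta\Sigma+A\nu^2\big)\le A\exp\Big(\frac{-\delta^2\Lambda}{A}\Big).$$
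The same holds for $\Exc^*(\cC_1)$ without the term $A\nu^2$.
\end{Theorem}

\begin{Theorem}[\textbf{The sizes and weights of the small components}]\label{thm:small}
The probability that some component other than $\cC_1$ has weight at least $\delta\theta$, or size
at least $\delta\nu N$, is at most
$$\frac A\delta\exp\Big(\frac{-\delta\Lambda}{A}\Big).$$
\end{Theorem}

\begin{Theorem}[\textbf{The excess of the small components}]\label{thm:smallexc}
Let $\Exc_0$ be the total excess of the components explored before $\cC_1$. For every integer
$k\ge1$,
$$\PP\big(\exists\,\cC\ne\cC_1:\ \Exc(\cC)>k\big)+\PP(\Exc_0\ge k)\le\Big(\frac{Ak}{\Lambda}\Big)^k .$$
\end{Theorem}

To state the exact exponents, we consider a sequence of pairs $(\mathbf W,p)$.

\begin{Conditions}\label{cond:general}
\begin{enumerate}[(i)]
\item $\Lambda\to\infty$.
\item $\max_iy_i=o(\Lambda)$.
\item The probability measures $\pi_n$ that put mass $\lambda(y_i)/\Lambda$ at each $y_i$ converge
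weakly on $[0,\infty]$ to a measure $\pi$.
\end{enumerate}
\end{Conditions}
Condition (iii) is no real restriction, since it always holds along a subsequence. By a
\emph{step function} we mean a right-continuous function on $[0,\infty)$ that is piecewise
constant, with finitely many jumps and bounded support. For such an $h$ define
\begin{equation}\label{eq:psi}
\psi_h(y)=\frac1{\lambda(y)}\Big(\log\int_0^\infty ye^{y(h(r)-r)}\,dr-y(1-e^{-y})\int_0^\infty h\Big),
\qquad \Psi(h)=\int\psi_h\,d\pi .
\end{equation}
The function $\psi_h$ extends continuously to $[0,\infty]$; see \eqref{eq:ends}. For $u>0$ and a
finitely supported sequence $s=(s_j)_{j\ge1}$ of nonnegative numbers, let
$h_{s,u}=-\sum_js_j\one_{[(j-1)u,ju)}$. The rate function is
$$J(u)=-\inf_s\Psi(h_{s,u})\quad(0<u<1),\qquad\qquad
J(u)=-\inf_{s\in[0,\infty)}\Psi\big(s\one_{[0,u)}\big)\quad(u>1).$$

\begin{Theorem}[\textbf{The exact exponents}]\label{thm:ldp}
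Suppose that Conditions \ref{cond:general} hold. For every $0<u<1$ we have $0<J(u)\le A$ and
$$\frac1\Lambda\log\PP\big(w(\cC_1)/\theta\le u\big)\longrightarrow-J(u).$$
For every $u>1$, with at most one exception,
$$\frac1\Lambda\log\PP\big(w(\cC_1)/\theta\ge u\big)\longrightarrow-J(u).$$
There is no exception if $\int y^{-2}\pi(dy)=\infty$. If $\Lambda=o(N)$, the same limits hold with
$|\Cmax|/N$ or $w(\Cmax)/\theta$ in place of $w(\cC_1)/\theta$.
\end{Theorem}
Condition (ii) cannot be dropped. For a single vertex with $pw_1^2\to\infty$, conditions (i) and
(iii) hold, but the first probability is $0$.

\begin{Theorem}[\textbf{Gaussian fluctuations}]\label{thm:clt}
Suppose that Conditions \ref{cond:general} hold and that $\pi(\{\infty\})<1$. Let
$$\sigma^2=\int\frac{y^2e^{-y}(1-e^{-y})}{\lambda(y)}\,\pi(dy),$$
where the integrand is $2$ at $0$ and $0$ at $\infty$. Let $X=w(\cC_1)/\theta-1$. Then
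$\sqrt\Lambda\,X$ converges in law to a centred Gaussian variable of variance $\sigma^2$. If
$\delta\to0$ and $\delta^2\Lambda\to\infty$, then
$$\log\PP(X\ge\delta)\sim\log\PP(X\le-\delta)\sim-\frac{\delta^2\Lambda}{2\sigma^2}.$$
If $\Lambda=o(N)$, the same statements hold for $X=|\Cmax|/N-1$.
\end{Theorem}

Under their hypotheses, these two theorems show that the exponent $\delta^2\Lambda$ in Theorem
\ref{thm:giant} has the right order, from the scale of the fluctuations up to any fixed
$\delta<1$. We now specialise to the setting of \cite{Sa}, whose assumptions imply the following.

\begin{Conditions}\label{cond:third}
\begin{enumerate}[(i)]
\item The weight of a uniform vertex converges in law to a positive variable $W$, and
$n^{-1}\sum_iw_i^3\to\EE[W^3]<\infty$.
\item $\sum_iw_i^2=\ell_n+o(n^{2/3})$.
\item $p=\ell_n^{-1}+f\ell_n^{-4/3}$, where $1\le f=o(n^{1/3})$.
\end{enumerate}
\end{Conditions}

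\begin{Corollary}[\textbf{Finite third moment}]\label{cor:third}
Suppose that Conditions \ref{cond:third} hold. Let $C=\EE[W^3]/\EE[W]$ and $t_f=2f\ell_n^{2/3}/C$.
Then
$$\nu\to1,\qquad\theta\sim N\sim t_f,\qquad\Lambda\sim\frac{4f^3}{C^2},\qquad\Sigma\sim\frac{2f^3}{3C^2}.$$
Fix $0<\delta\le2/3$, and let $\mathcal B_\delta$ be the event that the size or the weight of
$\Cmax$ differs from $t_f$ by more than $\delta t_f$. Then
$\PP(\mathcal B_\delta)\le A\exp(-\delta^2f^3/(AC^2))$ for all large $n$. If $f\to\infty$, then
$$\PP(\mathcal B_\delta)=\exp\Big(-(1+o(1))\,\frac{\delta^2(1-\delta)f^3}{C^2}\Big).$$
In that case Theorems \ref{thm:ldp} and \ref{thm:clt} apply to both size and weight, with
$\sigma^2=2$ and
$$J(u)=\frac u4\sum_{j\ge1}\big(1-(2j-1)u\big)_+^2\quad(0<u<1),\qquad J(u)=\frac{u(u-1)^2}4\quad(u>1).$$
\end{Corollary}

For a heavy-tailed example, take $w_i=(n/i)^{1/(\tau-1)}$ with $2<\tau<4$. Then
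$y_i=(k/i)^{1/(\tau-1)}$, where $k=n(p\theta)^{\tau-1}$. If $k\to\infty$ and $k=o(n)$, Riemann sums
show that Conditions \ref{cond:general} hold, with $\Lambda\asymp k=o(N)$ and $\pi(dy)$
proportional to $\lambda(y)y^{-\tau}dy$.

\medskip
\noindent\textbf{Notation.} The letter $A$ denotes a large absolute constant that may change from
line to line. Bounds such as $A\exp(-x/A)$ are trivial for bounded $x$. In Theorems
\ref{thm:giant} and \ref{thm:excess} it is therefore enough to treat small $\delta$ and deviations
of relative size $A\delta$.

\subsection{Motivation and previous work}
Bounds that are uniform through and beyond the critical window are a basic input in the study of
minimum spanning trees. This was the motivation of Safsafi \cite{Sa}, whose work is the closest to
ours. With constants depending on $W$, his Theorem 1 bounds the probability of a fixed relative
error in the size or weight of the giant by $A\exp(-f/A)$. Corollary \ref{cor:third} replaces $f$
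by $f^3$ and finds the constant. His Theorem 2 bounds the excess from above by $Af^3$, with the same
error probability. We locate the excess at $2f^3/(3C^2)$, with an error exponentially small in
$f^3$. For the components found after the giant, at the threshold $\ell_n^{2/3}/f$, his exponent is
of order at most $\min(\sqrt f,n^{1/8})$, while Theorem \ref{thm:small} gives order $f$. That
theorem also brings the threshold down to order $\ell_n^{2/3}f^{-2}\log f$, which is the true order
for equal weights \cite{Lu}. Power-law weights with $\tau\le4$ are raised as a problem in
\cite{Sa}.

For equal weights much more was known. Bollob\'as and Riordan \cite{BR} proved tail bounds of the
shape of Theorems \ref{thm:giant} and \ref{thm:small}. The barely supercritical central limit
theorem is due to Pittel and Wormald \cite{PW}. Large deviations of the largest component were found
by O'Connell \cite{OC} for fixed mean degree, and by Puhalskii \cite{Pu} near criticality. The
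function $J$ of Corollary \ref{cor:third} is the one that follows from Puhalskii's theorem, so the
corollary shows that it is universal under a third moment assumption. Andreis, Bet and Phalempin
\cite{ABP} gave another approach to the near-critical result, with inhomogeneous graphs as a stated
goal.

For inhomogeneous graphs with a fixed kernel, there is a large deviation principle at speed $n$ on
compact type spaces \cite{AKLP}, and a moderate deviation principle for finitely many types
\cite{YS}. Clancy \cite{Cl} proved a functional central limit theorem for strictly supercritical
rank-1 graphs and left the barely supercritical case open. Our proof of Theorem \ref{thm:clt}
linearises $Z$ at the zero of its mean, as is done there and in \cite{CLL}. At criticality, upper
tails of the largest component are studied in \cite{HKL} for power-law weights, and by Bhamidi,
Budhiraja and Ray \cite{BBR} uniformly over a class of weights in the Brownian regime. In our
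notation the latter result concerns weights much larger than $\theta$. In the barely supercritical
regime with heavy tails, van der Hofstad, Janson and Luczak \cite{HJL} proved a law of large numbers
for the configuration model, and Bhamidi and Sen \cite{BS} obtained estimates for power-law rank-1
graphs in their work on spanning trees. We know of no earlier bounds valid for all weights, and of
no earlier determination of the exponents for barely supercritical rank-1 graphs with unequal
weights.

Beyond standard tools, three arguments are needed. Cutting heavy vertices into pieces removes all
moment assumptions (Lemma \ref{lem:start}). Moving a small component to the front of the
exploration makes it unnecessary to study the process after the giant (Lemma \ref{lem:reorder}).
Finally, the cheapest way to keep all lengths below $u$ is to force $Z$ to have nonpositive
increments over the intervals $[(j-1)u,ju)$. We prove this with the wrap-around rule of McNaughton
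\cite{Mc} from scheduling theory (Lemma \ref{lem:wrap}). We do not determine polynomial prefactors,
nor the exact exponents for the excess and the second largest component.

\section{Bounding the weights}
All our uniform estimates come from one maximal inequality. Its proof is the classical
symmetrisation argument; see \cite{LT}.

\begin{Lemma}\label{lem:max}
Let $T_i$ be any independent positive random variables, let $c_i\ge0$, and let
$0\le a<a'\le\infty$. Put $\alpha_i=\PP(a<T_i\le a')$ and
$$\Delta=\sup_{a\le r\le a'}\Big|\sum_ic_i\big(\one(a<T_i\le r)-\PP(a<T_i\le r)\big)\Big| .$$
Then, for $s\ge0$,
$$\EE[\Delta^2]\le8\sum_i\alpha_ic_i^2,\qquad
\EE[e^{s\Delta}]\le4\exp\Big(2s^2\sum_i\alpha_ic_i^2e^{2sc_i}\Big).$$
If $v\ge\sum_i\alpha_ic_i^2e^{c_i/4}$, then
$\PP(\Delta\ge z)\le4\exp\big(-\frac1{16}\min(z^2/v,z)\big)$ for all $z>0$.
\end{Lemma}
\begin{proof}
Let $\eps_i$ be independent uniform signs and $Y(r)=\sum_i\eps_ic_i\one(a<T_i\le r)$. Let
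$\Phi\ge0$ be convex and increasing on $[0,\infty)$. Jensen's inequality with an independent copy
of $(T_i)$ gives $\EE\,\Phi(\Delta)\le\EE\,\Phi(2\sup_r|Y(r)|)$. Given $(T_i)$, the values of $Y$
are partial sums of independent symmetric variables. By L\'evy's inequality,
$\EE\,\Phi(\Delta)\le2\,\EE\,\Phi(2|Y(a')|)$.

Taking $\Phi(x)=x^2$ gives the first bound. Taking $\Phi(x)=e^{sx}$ gives
$$\EE[e^{s\Delta}]\le4\prod_i\big(1+\alpha_i(\cosh(2sc_i)-1)\big),$$
and $\cosh x-1\le x^2e^x/2$ gives the second. The last bound is Markov's inequality with
$s=\min(z/4v,1/8)$.
\end{proof}

\section{Bounds on the exploration process}
Let $\phi(r)=\EE[Z(r)]=\sum_iy_i(1-e^{-ry_i})-mr$ and $\bar Z=Z-\phi$. The function $\phi$ is
concave, with
$$\phi(0)=\phi(1)=0,\qquad\phi'(1)=-\Lambda,\qquad\int_0^1\phi=\Sigma,\qquad
\phi(1/2)=\frac12\sum_iy_i(1-e^{-y_i/2})^2\ge\frac\Lambda A .$$
Also $|\phi''(r)|=\sum_iy_i^3e^{-ry_i}\le A\Lambda$ for $r\ge1/2$. Hence there is an absolute
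constant $0<c\le1/4$ such that
\begin{equation}\label{eq:mean}
\phi(r)\ge2c(1-r)\Lambda\ \text{ on }[\tfrac12,1],\qquad
0\le(1-r)\Lambda-\phi(r)\le A(1-r)^2\Lambda\ \text{ on }[\tfrac12,\infty).
\end{equation}

We first bound the fluctuations away from time $0$.

\begin{Lemma}\label{lem:bulk}
For $0<\delta\le1/2$, each of the events
$$\sup_{1/2\le r\le2}|\bar Z(r)|\ge\delta\Lambda,\qquad\qquad
\sup_{|r-1|\le\delta}|\bar Z(r)-\bar Z(1)|\ge\delta^{3/2}\Lambda$$
has probability at most $A\exp(-\delta^2\Lambda/A)$.
\end{Lemma}
\begin{proof}
We use Lemma \ref{lem:max} with $c_i=y_i$. For the light vertices take the interval $(0,2]$. There
$\alpha_i\le2y_i$, so $v=A\Lambda$ is admissible. For the heavy vertices take $(1/2,\infty]$. There
$\alpha_i=e^{-y_i/2}$, so $v=A\Lambda$ is again admissible. Their contribution to $|\bar Z(r)|$ is
at most $2\Delta$ for $r\ge1/2$, because $\one(T_i\le r)=1-\one(r<T_i\le\infty)$. This treats the
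first event.

For the second take $(1-\delta,1+\delta]$. There $\alpha_i\le2\delta y_ie^{-y_i/2}$, so
$v=A\delta\Lambda$ is admissible.
\end{proof}

Heavy vertices can make $Z$ rise quickly, but they cannot make it fall quickly.

\begin{Lemma}\label{lem:drop}
Let $I\subset[0,L]$ be a closed interval of length $\eta$, and let
$D(I)=\sup\{Z(r)-Z(r'):r,r'\in I,\ r\le r'\}$. For $s\ge0$,
$$\EE[e^{sD(I)}]\le4\exp\big(A\big((1+L)s+s^2e^{4s}\big)\eta\Lambda\big).$$
\end{Lemma}
\begin{proof}
The term of $Z$ belonging to a heavy vertex falls by at most $\eta y_i\le A\eta\lambda(y_i)$ on
$I$. For a light vertex, the mean of this term has derivative
$y_i(y_ie^{-ry_i}-q_i)\ge-Ly_i^3$. So $D(I)\le A(1+L)\eta\Lambda+2\Delta$, where $\Delta$ is formed
from the light vertices on $I$. Apply Lemma \ref{lem:max} with $\alpha_i\le\eta y_i$.
\end{proof}

The beginning of the exploration is described by the two variables
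$$\gamma=\sup\{r\le1/2:\ Z(r)\le0\},\qquad S=\Lambda\gamma+\sup_{r<\gamma}|Z(r)| .$$

\begin{Lemma}\label{lem:start}
For all $z\ge0$ we have $\PP(S\ge z)\le A\exp(-z/A)$.
\end{Lemma}
\begin{proof}
We may assume $z\ge1$. Cut each vertex with $y_i\ge2$ into $\lfloor y_i/2\rfloor$ equal pieces,
whose values $y'$ lie in $[2,4)$. Every other vertex is a single piece. Give the pieces independent
exponential times $T'$ of rates $y'$, and realise $T_i$ as the minimum over the pieces of $i$. Then
$$Z(r)\ge Z^\flat(r):=\sum_{\text{pieces}}y'\one(T'\le r)-mr,\qquad\sum_{\text{pieces}}y'^3\le A\Lambda .$$
The mean of $Z^\flat$ is concave and vanishes at $0$. Moreover
$$\EE[Z^\flat(1/2)]\ge\frac12\sum_{y_i<2}y_i(1-e^{-y_i/2})^2+\Big(\frac12-\frac1e\Big)\sum_{y_i\ge2}y_i\ge\frac\Lambda A .$$
Hence $\EE[Z^\flat(r)]\ge r\Lambda/A$ on $[0,1/2]$. Apply Lemma \ref{lem:max} to the pieces on
$(0,2a]$, with $v=Aa\Lambda$. It shows that $Z^\flat$ takes a nonpositive value in
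$(a,2a]\cap[0,1/2]$ with probability at most $4\exp(-a\Lambda/A)$. Summing over $a=2^kz/\Lambda$,
$k\ge0$, gives $\PP(\Lambda\gamma>z)\le A\exp(-z/A)$.

Now suppose $\Lambda\gamma\le z$, and let $I=[0,\min(z/\Lambda,1/2)]$. Let $r<\gamma$. Since
$Z(0)=0$, we have $Z(r)\ge-D(I)$. Since $Z(r')\le0$ for some $r'\in[r,\gamma]$, we have
$Z(r)\le D(I)$. Thus $S\le z+D(I)$. Lemma \ref{lem:drop} with $s=1$ gives
$\PP(D(I)\ge Az)\le4e^{-z}$, and the claim follows.
\end{proof}

\section{The structure of the giant component}
In this section $g$, $d$ and $H$ refer to $\cC_1$. For $0<\delta\le1/32$, let $\cE_\delta$ be the
event that
$$S\le\delta^2\Lambda,\qquad\sup_{1/2\le r\le2}|\bar Z(r)|\le\delta\Lambda,\qquad g\le\gamma,\qquad|d-1|\le\delta,$$
and that every other component has length less than $1/8$. On $\cE_\delta$ we have $g\le\delta^2$
and $H\le S\le\delta^2\Lambda$.

\begin{Lemma}\label{lem:locate}
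We have $\PP(\cE_\delta^c)\le A\exp(-\delta^2\Lambda/A)$.
\end{Lemma}
\begin{proof}
By Lemmas \ref{lem:bulk} and \ref{lem:start}, we may assume that $S\le\delta^2\Lambda$ and that
$|\bar Z|\le c\delta\Lambda$ on $[1/2,2]$. By \eqref{eq:mean}, $Z>0$ on $(\gamma,1-\delta]$ and
$Z(1+\delta)\le-3\delta\Lambda/4$. So $(\gamma,1-\delta]$ lies in the busy period of one component
$\mathcal H$, whose depth is at most $S<\delta\Lambda/2$.

By \eqref{eq:depth}, every component of depth less than $\delta\Lambda/2$ is finished before time
$1+\delta$. This applies to $\mathcal H$. Any other such component is explored within
$[0,\delta^2]$ or within $[1-\delta,1+\delta]$, and so has length less than $1/8$.

By Lemma \ref{lem:explore}(ii), the probability that one of the two heaviest components has length
at least $1/8$ and depth at least $\delta\Lambda/2$ is at most $2\exp(-\delta\Lambda/16)$. Outside
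that event, $\cC_1=\mathcal H$ and the second heaviest component has length less than $1/8$.
\end{proof}

\subsection{The size and weight of the giant component}
Let $\cN(r)=\sum_i\one(T_i\le r)$ and $\mu(r)=\EE[\cN(r)]$.

\begin{proof}[Proof of Theorem \ref{thm:giant}]
On $\cE_\delta$ we have $|b_1-1|=|d-g-1|\le2\delta$. This proves the bound on the weight.

On the same event, $\cN(1-\delta)-\cN(\gamma)\le|\cC_1|\le\cN(1+\delta)$. The function $\mu$ is
concave, with $\mu(0)=0$, $\mu'(0)=M$ and $\mu(1)=N$. So, with $\eta=\delta N/M$,
$$\mu(1-\delta)\ge(1-\delta)N,\qquad\mu(1+\delta)\le(1+\delta)N,\qquad\mu(\eta)\le\delta N .$$
By Chernoff's bound, $|\cN-\mu|\le\delta N$ at these three times, except with probability
$A\exp(-\delta^2N/A)$. By Lemma \ref{lem:start} and \eqref{eq:M},
$\PP(\gamma>\eta)\le A\exp(-\delta\min(\Lambda,N)/A)$. Outside these events,
$\big||\cC_1|-N\big|\le4\delta N$.
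\end{proof}

\subsection{The excess of the giant component}
\begin{proof}[Proof of Theorem \ref{thm:excess}]
Let $\mathcal A=\int_g^d(Z+H)$. On $\cE_\delta$, by \eqref{eq:mean},
$$\Big|\mathcal A-\int_0^1Z\Big|\le gS+2H+\delta\sup_{|r-1|\le\delta}|Z(r)|\le A\delta^2\Lambda .$$
Next, $\int_0^1Z-\Sigma=\sum_i(U_i-\EE[U_i])$, where $U_i=y_i(1-T_i)_+$ for light vertices and
$U_i=-y_i\min(T_i,1)$ for heavy ones. For $k\ge2$ we have $\EE|U_i|^k\le y_i^3$ in the first case
and $\EE|U_i|^k\le k!$ in the second. Hence $\sum_i\EE|U_i|^k\le Ak!\Lambda$. Bernstein's
inequality \cite[Theorem 2.10]{BLM} now gives $|\mathcal A-\Sigma|\le A\delta\Lambda$, except with
probability $A\exp(-\delta^2\Lambda/A)$. Given $(T_i)$, the variable $\Exc^*(\cC_1)$ is Poisson with
mean $\mathcal A$. Chernoff's bound and $\Sigma\asymp\Lambda$ prove the statement about $\Exc^*$.

Let $X_{ij}$ be the number of edges between $i$ and $j$ in $G^*$, and let $R$ be the number of loops
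plus $\sum_{i<j}(X_{ij}-1)_+$. Then $0\le\Exc^*(\cC_1)-\Exc(\cC_1)\le R$. If $X$ is Poisson with
mean $a$, then $\log\EE[e^{(X-1)_+}]\le Aa^2$. Indeed, we can bound $e^{(X-1)_+}$ by
$1+\binom X2e^X$ when $a\le1$, and by $e^X$ when $a>1$. The number of loops has mean $\nu/2$, and
$\sum_{i<j}(pw_iw_j)^2\le\nu^2$. So $\EE[e^R]\le\exp(A\nu^2)$, and
$\PP(R\ge A\nu^2+\delta\Lambda)\le e^{-\delta\Lambda}$.
\end{proof}

\section{The structure of the small components}

\subsection{Preliminaries}
We may assume $\Lambda\ge1$, so that $m\ge1$. Call a component \emph{early} if $d(\cC)\le1/2$. By
\eqref{eq:depth}, an early component has $d(\cC)\le\gamma$. Therefore
\begin{equation}\label{eq:early}
\sum_{\cC\text{ early}}b(\cC)\le\gamma\le\frac S\Lambda,\qquad
\int_{g(\cC)}^{d(\cC)}(Z+H(\cC))\le2S\,b(\cC)\quad\text{for early }\cC .
\end{equation}
The next lemma reduces the study of all small components to that of the early ones.

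\begin{Lemma}\label{lem:reorder}
Let $\mathcal F$ be a set of components determined by $G^*$. Then
$$\PP\big(\mathcal F\text{ contains some }\cC\ne\cC_1\big)\le A\exp\Big(\frac{-\Lambda}A\Big)
+18\,\EE\Big[\sum_{\cC\in\mathcal F,\ \cC\text{ early}}\frac1{b(\cC)}\Big].$$
\end{Lemma}
\begin{proof}
Let $\Gamma$ be the event that $\PP(\cE_{1/32}\mid G^*)\ge3/4$. By Markov's inequality and Lemma
\ref{lem:locate}, $\PP(\Gamma^c)\le A\exp(-\Lambda/A)$. Condition on a multigraph in $\Gamma$, and
fix $\cC\ne\cC_1$. It is enough to show that $\cC$ is early with conditional probability at least
$b(\cC)/18$.

Lengths are determined by $G^*$, so $b_1\le2$ and $b(\cC)<1/8$. By Lemma \ref{lem:explore}(ii),
$H(\cC_1)>1/8$ with probability at least $e^{-1/4}>3/4$. With probability at least $1/2$, this
event and $\cE_{1/32}$ both hold. Then all components of depth at most $1/8$ are explored before
time $g(\cC_1)\le1/8$. So the event
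$$\sum_{\cC'\ne\cC}b(\cC')\,\one\big(H(\cC')\le1/8\big)\le1/8$$
has probability at least $1/2$. It is independent of the event $H(\cC)\le1/8$, whose probability is
$1-e^{-b(\cC)/8}\ge b(\cC)/9$. When both occur, the idle time before $\cC$ is at most $1/(8m)$, and
so $d(\cC)\le3/8$.
\end{proof}

We also need to know that a short component has few vertices.

\begin{Lemma}\label{lem:cayley}
If $\delta\Lambda\ge2$, the probability that some component has size at least $\delta M$ and length
at most $\delta/e^2$ is at most $A\delta^{-1}e^{-\delta M}$.
\end{Lemma}
\begin{proof}
Let $\beta=\delta/e^2$ and $k\ge\delta M\ge2$. Let $V$ be a set of $k$ vertices with
$\sum_{i\in V}y_i\le m\beta$. By Cayley's formula, the expected number of spanning trees of $V$ in
$G^*$ is
$$m^{1-k}\Big(\sum_{i\in V}y_i\Big)^{k-2}\prod_{i\in V}y_i\le\frac{\beta^{k-2}}m\prod_{i\in V}y_i .$$
The sum over such $V$ is at most $(\beta M)^k/(m\beta^2k!)\le e^{-k}/(m\beta^2)$. Sum over $k$ and
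use $m\delta\ge2$.
\end{proof}

\subsection{The size, weight and excess of the small components}
\begin{proof}[Proof of Theorem \ref{thm:small}]
We may assume $\delta\Lambda\ge2$. Apply Lemma \ref{lem:reorder} to the components of length at
least $\delta$. By \eqref{eq:early} and Lemma \ref{lem:start}, the expectation in that lemma is at
most
$$\delta^{-2}\,\EE[\gamma\one(\gamma\ge\delta)]\le A\delta^{-1}\exp(-\delta\Lambda/A).$$
This proves the statement about weights. Use it with $\delta/e^2$ and add Lemma \ref{lem:cayley}.
This gives the statement about sizes, even with the smaller threshold $\delta M\le\delta\nu N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smallexc}]
A Poisson variable of mean $a$ is at least $j$ with probability at most $a^j/j!$. By Lemma
\ref{lem:start}, $\EE[S^j]\le A^jj!$ for $j\ge1$. Apply Lemma \ref{lem:reorder} to the components
with $\Exc^*(\cC)\ge k+1$. By Lemma \ref{lem:explore}(iii) and \eqref{eq:early}, the expectation is
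at most
$$\EE\Big[\frac{(2S)^{k+1}}{(k+1)!}\sum_{\cC\text{ early}}b(\cC)^k\Big]
\le\frac{2^{k+1}\EE[S^{2k+1}]}{(k+1)!\,\Lambda^k}\le\Big(\frac{Ak}\Lambda\Big)^k .$$
On $\cE_{1/32}$ all components explored before $\cC_1$ are early. Given $(T_i)$, the total excess in
$G^*$ of the early components is Poisson with mean at most $2S^2/\Lambda$. It is therefore at least
$k$ with probability at most $\EE[(2S^2/\Lambda)^k]/k!\le(Ak/\Lambda)^k$. Finally, the terms
$A\exp(-\Lambda/A)$ are absorbed because $e^{-x}\le(k/x)^k$.
\end{proof}

\section{The exact exponents}
Until Section \ref{sec:third} we assume Conditions \ref{cond:general}.

\subsection{Preliminaries}
For a step function $h$ let $Z[h]=\sum_iy_ih(T_i)-m\int h$. Thus
$Z[\one_{[a,a')}]=Z(a'-)-Z(a-)$, with $Z(0-)=0$. By independence,
$$\Psi_n(h):=\frac1\Lambda\log\EE[e^{Z[h]}]=\int\psi_h\,d\pi_n .$$
As $y\to0$, the integral inside the logarithm in \eqref{eq:psi} equals
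$1+y^2\int h+y^3\int(h^2/2-rh)\,dr+O(y^4)$. This expansion at $0$, and Laplace's method at
$\infty$, give
\begin{equation}\label{eq:ends}
\psi_h(0)=\int_0^\infty\big(h(r)^2+(1-2r)h(r)\big)dr,\qquad\psi_h(\infty)=\sup_r(h(r)-r)-\int_0^\infty h .
\end{equation}
Hence $\Psi_n(h)\to\Psi(h)$. The functions $\Psi_n$ are convex, so the convergence is locally
uniform on every finite-dimensional space of step functions.

The logarithm in \eqref{eq:psi} is at most $y\sup|h|$ in absolute value. Together with the
expansion, this bounds $\psi_h$ in terms of $\sup|h|$ and the support of $h$ only. By dominated
convergence, $\Psi(s\one_{[0,u)})$ is continuous in $(s,u)$. So is $\Psi(h_{s,u})$ for
$s\in[0,\infty)^K$ with $K$ fixed.

\begin{Lemma}\label{lem:coercive}
There is an absolute constant $A_0$ such that $\Psi_n(h)\ge A_0^{-1}\int|h|-A_0$ for every step
function $h\le0$.
\end{Lemma}
\begin{proof}
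Under a new law $\PP'$, let the $T_i$ be independent with densities
$\frac{y_i}{1+2y_i}e^{-y_i(r-2)_+}$. The relative entropy of $\PP'$ with respect to $\PP$ is
$$\sum_i\Big(2y_i-\frac{2y_i^2}{1+2y_i}-\log(1+2y_i)\Big)\le A\Lambda .$$
Since $q_i\ge y_i/(1+y_i)$,
$$\EE'[Z[h]]\ge\sum_iy_i\Big(q_i-\frac{y_i}{1+2y_i}\Big)\int|h|
\ge\sum_i\frac{y_i^3}{(1+y_i)(1+2y_i)}\int|h|\ge\frac\Lambda A\int|h| .$$
By Jensen's inequality, $\log\EE[e^{Z[h]}]$ is at least $\EE'[Z[h]]$ minus the relative entropy.
\end{proof}

In particular $J(u)\le A_0$ for $u<1$. The next lemma lets us work on a bounded time interval.

\begin{Lemma}\label{lem:late}
Let $\cC$ be a component chosen as a function of $G^*$. For $0<\eps\le1$ and $L\ge2$,
$$\PP\big(b(\cC)\ge\eps,\ d(\cC)>L\big)\le2\exp\big((A-\eps L/2)\Lambda\big).$$
\end{Lemma}
\begin{proof}
For $r\ge2$, the derivative of $\log\EE[e^{Z(r)}]$ is at most
$$\sum_iy_iq_i\big(e^{-(r-1)y_i}-1\big)\le-\sum_iy_iq_i^2\le-\Lambda .$$
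Its value at $r=2$ is $\Lambda\Psi_n(\one_{[0,2)})\le A\Lambda$. Hence
$\PP(Z(L)\ge-L\Lambda/2)\le\exp((A-L/2)\Lambda)$. If $Z(L)<-L\Lambda/2$ and $d(\cC)>L$, then
$H(\cC)>L\Lambda/2$ by \eqref{eq:depth}. Conclude with Lemma \ref{lem:explore}(ii).
\end{proof}

\subsection{The upper bounds}
Let $u>1$. Given a multigraph with $b_1\ge u$, we have $H(\cC_1)\le1$ with probability at least
$1/2$. In that case $Z(u)\ge-1$ by \eqref{eq:depth}. So, for all $s\ge0$,
$$\PP(b_1\ge u)\le2\,\PP(Z(u)\ge-1)\le2\exp\big(s+\Lambda\Psi_n(s\one_{[0,u)})\big).$$
This gives $\limsup\Lambda^{-1}\log\PP(b_1\ge u)\le-J(u)$.

Now let $u<1$. Fix $K$ and $s\in[0,\infty)^K$, and put $h=h_{s,u}$, $L=Ku$ and $B=u+\max_js_j$. The
busy periods need not be aligned with the multiples of $u$. The following lemma adapts $h$ to any
subdivision of mesh at most $u$, at no cost.

\begin{Lemma}\label{lem:wrap}
Let $\bt=(0=t_0<t_1<\dots<t_l)$ satisfy $t_l\ge L$ and $t_k-t_{k-1}\le u$ for all $k$. There is a
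step function $h_\bt$ with values in $[-B,0]$, constant on each $[t_{k-1},t_k)$ and zero on
$[t_l,\infty)$, such that
\begin{equation}\label{eq:wrap}
\int h_\bt=\int h,\qquad\int_0^\infty e^{y(h_\bt(r)-r)}dr\le\int_0^\infty e^{y(h(r)-r)}dr\quad\text{for all }y>0 .
\end{equation}
\end{Lemma}
\begin{proof}
Let $I_j=[(j-1)u,ju)$, and put $s_j=0$ for $j>K$. For $r\in I_j$, let $\rho(r)$ be the unique point
of $I_j+s_j$ that is congruent to $r$ modulo $u$. Then $\rho$ is a piecewise translation of $I_j$
onto $I_j+s_j$. Therefore
$$\int_0^\infty(r-\rho(r))\,dr=\int h,\qquad\int_0^\infty e^{-y\rho(r)}dr=\int_0^\infty e^{y(h(r)-r)}dr .$$
The number $\rho(r)-r$ is a multiple of $u$ in $(s_j-u,s_j+u)$. So it lies in $[0,B]$, and it
vanishes for $r\ge L$. On each cell $P=[t_{k-1},t_k)$, define $h_\bt$ as the average of $r-\rho(r)$
over $P$. Only the inequality in \eqref{eq:wrap} remains to be checked.

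Let $t\le u$ be the length of $P$. No two points of $P$ are congruent modulo $u$, so $\rho$ is
injective on $P$. Thus $\rho(P)$ has measure $t$. Call its barycentre $a$. The map
$r\mapsto r-h_\bt(r)$ translates $P$ onto the interval of length $t$ centred at $a$.

Write the increasing measure-preserving parametrisation of $\rho(P)$ as
$x\mapsto a+x+\omega(x)$, for $|x|<t/2$. Then $\omega$ is nondecreasing and has mean zero. So
$\int e^{-yx}\omega(x)\,dx\le0$, and
$$\int_Pe^{-y\rho(r)}dr\ge\int_{-t/2}^{t/2}e^{-y(a+x)}\big(1-y\omega(x)\big)dx
\ge\int_{-t/2}^{t/2}e^{-y(a+x)}dx=\int_Pe^{y(h_\bt(r)-r)}dr .$$
Summing over the cells ends the proof.
\end{proof}

\begin{Lemma}\label{lem:upper}
We have $\limsup\Lambda^{-1}\log\PP(b_1\le u)\le\Psi(h)$.
\end{Lemma}
\begin{proof}
Constants $A'$ may depend on $u$, $K$ and $s$ only.

\emph{A random subdivision.} Let $\mathcal I$ be the complement in $[0,\infty)$ of the open
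intervals $(g(\cC),d(\cC))$. For $r\in\mathcal I$, the quantity $-Z(r-)/m$ is the idle time up to
$r$. So $Z(r-)$ is nonincreasing along $\mathcal I$. Suppose that $b_1\le u$. Put $t_0=0$ and
$t_{k+1}=\max(\mathcal I\cap[0,t_k+u])$. Then $t_{k+1}>t_k$, and by maximality $t_{k+2}>t_k+u$.
Hence $L\le t_{2K}\le2L$, and $\bt=(t_0,\dots,t_{2K})$ satisfies
\begin{equation}\label{eq:positive}
Z[h_\bt]\ge0 .
\end{equation}

\emph{Rounding.} Cut $[0,2L)$ into cells of equal length $\eta$. Consider any subdivision $\bt$ as
in Lemma \ref{lem:wrap} with $l=2K$. On each cell, let $\hat h$ be the maximum of $h_\bt$ over the
cell, rounded up to a multiple of $\eta$. Put $\hat h=0$ after $2L$. Then $h_\bt\le\hat h\le0$. The
possible functions $\hat h$ form a finite set that does not depend on $n$.

The difference $\hat h-h_\bt$ is constant and at most $\eta$ on every cell, with at most $2K$
exceptions. The exceptional cells split into at most $4K$ intervals on which it is constant and at
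most $B$. Let $D$ be the largest of the variables $D(I)$ of Lemma \ref{lem:drop} over the closed
cells. Then
\begin{equation}\label{eq:round}
\int(\hat h-h_\bt)\le A'\eta,\qquad Z[\hat h]\ge Z[h_\bt]-(2L+4KB)D .
\end{equation}

We claim that $\psi_{\hat h}(y)\le\psi_h(y)+A'\eta$ for all $y>0$. First let $y\le1$. Replacing
$h_\bt$ by $\hat h$ increases the integral inside the logarithm of \eqref{eq:psi} by at most
$y^2\int(\hat h-h_\bt)$, and this integral is at least $e^{-By}$. So
$$\lambda(y)\big(\psi_{\hat h}(y)-\psi_{h_\bt}(y)\big)\le\big(y^2e^{By}-y(1-e^{-y})\big)\int(\hat h-h_\bt)\le A'y^3\eta ,$$
and $\psi_{h_\bt}\le\psi_h$ by \eqref{eq:wrap}.

Now let $y>1$, and put $\kappa=\sup_r(h(r)-r)$. This supremum is attained at the left end of some
$I_j$. Hence $\int e^{y(h(r)-r)}dr\ge e^{y\kappa}(1-e^{-u})/y$. Letting $y\to\infty$ in
\eqref{eq:wrap} shows that $h_\bt(r)-r\le\kappa$ for all $r$, so $\hat h(r)-r\le\kappa+2\eta$. We
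use this last bound on the exceptional cells and obtain
$$\int e^{y(\hat h(r)-r)}dr\le e^{\eta y}\int e^{y(h(r)-r)}dr+2K\eta\,e^{y(\kappa+2\eta)}
\le e^{A'\eta y}\int e^{y(h(r)-r)}dr .$$
Since $\int\hat h\ge\int h$, the claim follows. Thus $\Psi_n(\hat h)\le\Psi_n(h)+A'\eta$.

\emph{The union bound.} Fix $\zeta>0$. Apply Lemma \ref{lem:drop} with exponent $2/\zeta^2$. If
$\eta\le\zeta$ is small enough, it gives $\PP(D>\zeta\Lambda)\le(8L/\eta)e^{-\Lambda/\zeta}$. If
$b_1\le u$ and $D\le\zeta\Lambda$, then \eqref{eq:positive} and \eqref{eq:round} show that
$Z[\hat h]\ge-A'\zeta\Lambda$ for one of the finitely many $\hat h$. By Markov's inequality,
$$\limsup\frac1\Lambda\log\PP(b_1\le u)\le\max\big(-1/\zeta,\ \Psi(h)+A'\zeta\big).$$
Let $\zeta\to0$.
\end{proof}

Taking the infimum over $K$ and $s$ gives the upper bound $-J(u)$ for the lower tail.

\subsection{The lower bounds}
We use an exponential change of measure. This is the only place where condition (ii) of Conditions
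\ref{cond:general} is needed.

\begin{Lemma}\label{lem:tilt}
Fix $B,L,\zeta>0$. Let $h=h_n$ be step functions with $|h|\le B$ and support in $[0,L]$. Let $\QQ$
have density $\exp(Z[h]-\Lambda\Psi_n(h))$ with respect to $\PP$, and put $z(r)=\EE_\QQ[Z(r)]$. Then
$z$ is continuous, and concave on every interval where $h$ is constant. The event
$F=\{\sup_{r\le L}|Z(r)-z(r)|\le\zeta\Lambda\}$ satisfies
$$\log\PP(F)\ge\Lambda\Psi_n(h)-\EE_\QQ[Z[h]]-o(\Lambda).$$
\end{Lemma}
\begin{proof}
Under $\QQ$ the $T_i$ are independent, with densities proportional to $e^{y_i(h(r)-r)}$. These
decrease wherever $h$ is constant, which gives the concavity. For light vertices,
$\QQ(T_i\le L)\le e^{2B}Ly_i$. Therefore
$$\sum_iy_i^2\,\QQ(T_i\le L)\le A\big(e^{2B}L+\max_iy_i\big)\Lambda=o(\Lambda^2).$$
By the first bound of Lemma \ref{lem:max}, $\QQ(F)\to1$. The variance of $Z[h]$ under $\QQ$ is also
$o(\Lambda^2)$. The claim now follows from
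$\PP(F)=\EE_\QQ[\one_F\exp(\Lambda\Psi_n(h)-Z[h])]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp} for $w(\cC_1)$]
\emph{The lower tail.} Fix $u<1$. By Lemma \ref{lem:late} we can fix $K$ so large that
\begin{equation}\label{eq:K}
\PP\big(b_1\ge u,\ d(\cC_1)>Ku/2\big)\le2e^{-(A_0+1)\Lambda}.
\end{equation}
Let $B=4A_0^2/u$ and $u'\in[u/2,u)$. Let $\eps>0$ satisfy $\eps\le u/(4A_0)$ and $\eps B\le1/2$.
Write $|s|=\sum_js_j$. By Lemma \ref{lem:coercive}, the function $\Psi_n(h_{s,u'})-\eps|s|$ has a
minimiser $s$ on $[0,\infty)^K$. Its minimum is at most $0$, so the same lemma gives $|s|\le B$.

Apply Lemma \ref{lem:tilt} with $h=h_{s,u'}$ and $L=Ku'$. The first-order conditions at $s$ are
$$z(ju')-z((j-1)u')\le-\eps\Lambda\quad(1\le j\le K),\qquad\text{with equality if }s_j>0 .$$
Hence $\EE_\QQ[Z[h]]=\eps|s|\Lambda\le\eps B\Lambda$. On each of these $K$ intervals $z$ lies above
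its chord. Since $u'\le1$, it follows that $z(r)\ge z(ju')+\eps\Lambda(ju'-r)$ for all $r\le ju'$.

Put $\eta=u-u'$ and $\zeta=\eps\eta/3$. On $F$ we have $Z(ju')<\inf_{r\le ju'-\eta}Z(r)$ for every
$1\le j\le K$. The running infimum of $Z$ decreases only when the server is idle. So each interval
$[ju'-\eta,ju']$ contains an idle time. Every component finished by time $Ku'$ then has length at
most $u'+\eta=u$.

Lemmas \ref{lem:coercive} and \ref{lem:tilt} give $\log\PP(F)\ge-(A_0+1/2+o(1))\Lambda$. The event
in \eqref{eq:K} is therefore negligible compared with $F$, and
$$\liminf\frac1\Lambda\log\PP(b_1\le u)\ge\min_{s\in[0,\infty)^K,\ |s|\le B}\Psi(h_{s,u'})-\eps B .$$
Let $\eps\to0$ and $u'\to u$. The right side tends to $\min_{|s|\le B}\Psi(h_{s,u})\ge-J(u)$. With
the upper bound, this proves the limit. It also shows that $-J(u)$ equals this minimum. As $K$ and
$B$ can be chosen locally uniformly in $u$, the function $J$ is continuous on $(0,1)$. It is
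positive by Theorem \ref{thm:giant}.

\emph{The upper tail.} For $u>1$, convexity and monotone convergence give
$$\chi(u):=\lim_{s\to\infty}\frac{\Psi(s\one_{[0,u)})}s=\int\frac{y-uy(1-e^{-y})}{\lambda(y)}\,\pi(dy),$$
where the integrand is $+\infty$ at $0$ and $1-u$ at $\infty$. If $\int y^{-2}\pi(dy)=\infty$, then
$\chi\equiv+\infty$. Otherwise $\chi$ is affine and strictly decreasing, and its zero is the
exceptional value. If $\chi(u)<0$, then $J=\infty$ near $u$ and the upper bound is all we need.

Suppose that $\chi(u)>0$. Choose $B>0$ with $\Psi(B\one_{[0,u)})>0$. Take $u'>u$ close to $u$, then
$\eps$ small and $n$ large. The function $\Psi_n(s\one_{[0,u')})-\eps s$ vanishes at $0$, has
negative derivative there, and is positive at $B$. So it has a critical point $s\in(0,B)$.

Apply Lemma \ref{lem:tilt} with $h=s\one_{[0,u')}$ and $L=u'$. We have $z(u')=\eps\Lambda$, and so
$z(r)\ge\eps\Lambda r/u'$ on $[0,u']$. If $\zeta<\eps(u'-u)/u'$, then $F$ forces $Z>0$ on
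$[u'-u,u']$, and hence $b_1\ge u$. Thus
$$\liminf\frac1\Lambda\log\PP(b_1\ge u)\ge\min_{0\le s\le B}\Psi(s\one_{[0,u')})-\eps B .$$
Let $\eps\to0$ and $u'\to u$. As before, this gives the limit and the continuity of $J$ at $u$.
\end{proof}

\subsection{From weights to sizes}
Suppose that $\Lambda=o(N)$. By the Cauchy--Schwarz inequality,
$m\le\sum_i\min(y_i,y_i^2)\le A\sqrt{\Lambda M}=o(M)$. For fixed $L\ge1$ and $r\le L$ we have
$0\le M-\mu'(r)=\sum_iy_i(1-e^{-ry_i})\le Lm$. Together with Lemma \ref{lem:max} for $c_i=1$, this
gives
\begin{equation}\label{eq:count}
N\sim M,\qquad\mu'\sim N\text{ uniformly on }[0,L],\qquad
\PP\Big(\sup_{[0,L]}|\cN-\mu|\ge xN\Big)\le4\exp\Big(\frac{-x^2N}{AL}\Big),
\end{equation}
the last bound holding for large $n$ and all $0<x\le1$.

\begin{proof}[End of the proof of Theorem \ref{thm:ldp}]
Fix $0<\eps\le1$ and $K>0$, and take $L$ large. By \eqref{eq:count} and Lemmas \ref{lem:cayley} and
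\ref{lem:late}, the following hold for large $n$, except with probability $e^{-K\Lambda}$.
\begin{itemize}
\item Every component finished by time $L$ satisfies $\big||\cC|/M-b(\cC)\big|\le3\eps$.
\item Every component of length at most $\eps/e^2$ has size less than $\eps M$.
\item Each of $\cC_1$ and $\Cmax$ is finished by time $L$ or has length at most $\eps/e^2$.
\end{itemize}
Then $\big||\cC|/M-b(\cC)\big|\le3\eps$ for both $\cC_1$ and $\Cmax$. Since $b(\Cmax)\le b_1$ and
$|\cC_1|\le|\Cmax|$, both $b(\Cmax)$ and $|\Cmax|/M$ are within $6\eps$ of $b_1$. As $\eps$ and $K$
are arbitrary, the continuity of $J$ transfers the limits.
\end{proof}

\subsection{Gaussian fluctuations}
\begin{proof}[Proof of Theorem \ref{thm:clt}]
The variable $Z(1)=\sum_iy_i(\one(T_i\le1)-q_i)$ is centred, with variance
$\sum_iy_i^2q_ie^{-y_i}\sim\sigma^2\Lambda$. For $|s|\le1/2$, the third derivative of
$\log\EE[e^{sZ(1)}]$ is bounded in absolute value by $\sum_iy_i^3e^{-y_i/2}\le A\Lambda$. Hence,
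for $s\to0$,
$$\log\EE[e^{sZ(1)}]=(1+o(1))\,\sigma^2\Lambda s^2/2 .$$
This gives the central limit theorem for $Z(1)/\Lambda$. By the G\"artner--Ellis theorem
\cite[Theorem 2.3.6]{DZ}, it also gives the stated tail estimates for $Z(1)/\Lambda$.

Let $\delta\to0$ with $\delta^2\Lambda\ge1$. It is enough to show that, for all fixed $\eps,K>0$
and large $n$,
\begin{equation}\label{eq:linear}
\PP\big(|X-Z(1)/\Lambda|>\eps\delta\big)\le A\exp(-K^2\delta^2\Lambda/A).
\end{equation}
Indeed $K$ is arbitrary, and the case $\delta=\Lambda^{-1/2}$ transfers the central limit theorem.

Work on $\cE_{K\delta}$, outside the second event of Lemma \ref{lem:bulk} with parameter $K\delta$.
With $g,d,H$ referring to $\cC_1$, equations \eqref{eq:depth} and \eqref{eq:mean} give
$$-H=\phi(d)+\bar Z(d)=(1-d)\Lambda+Z(1)+O\big((K\delta)^{3/2}\Lambda\big).$$
Since $H/\Lambda$ and $g$ are at most $K^2\delta^2$, both $d-1$ and $b_1-1$ equal
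$Z(1)/\Lambda+o(\delta)$. This proves \eqref{eq:linear} for the weight.

Suppose now that $\Lambda=o(N)$. By Theorem \ref{thm:giant}, and Theorem \ref{thm:small} with the
threshold $M/2$, we have $\Cmax=\cC_1$ except with probability $A\exp(-\Lambda/A)$. Apply
\eqref{eq:count} with $L=2$ and $x=\eps\delta/3$. Its error probability is at most
$4\exp(-K^2\delta^2\Lambda)$ for large $n$. Outside these events,
$|\Cmax|=\cN(d)-\cN(g-)$ is within $2\eps\delta N/3$ of $\mu(d)-\mu(g)=N(d+o(\delta))$. This proves
\eqref{eq:linear} for the size.
\end{proof}

\subsection{The case of a finite third moment}\label{sec:third}
\begin{proof}[Proof of Corollary \ref{cor:third}]
By Conditions \ref{cond:third}, the cube of the weight of a uniform vertex is uniformly integrable,
$\sum_iw_i^3\sim C\ell_n$, and $\nu-1\sim f\ell_n^{-1/3}\to0$. Put $a=p\theta$, so that $y_i=aw_i$.
The equation defining $\theta$ can be written
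$$\nu-1=p\sum_iw_i^2\Big(1-\frac{1-e^{-aw_i}}{aw_i}\Big).$$
The function $1-(1-e^{-y})/y$ is positive and increasing, so $a\to0$. This function is at most
$y/2$, and equivalent to $y/2$ at $0$. Uniform integrability then gives $\nu-1\sim aC/2$. Hence
$a\sim2f\ell_n^{-1/3}/C$, and $\theta\sim N\sim a\ell_n\sim t_f$.

In the same way, $\Lambda\sim\frac12\sum_iy_i^3\sim4f^3/C^2$ and
$\Sigma\sim\frac1{12}\sum_iy_i^3$. Moreover $\pi_n$ converges to the point mass at $0$, and
$\Lambda=o(N)$. The first bound on $\PP(\mathcal B_\delta)$ follows from Theorems \ref{thm:giant}
and \ref{thm:small}, which also show that $\Cmax=\cC_1$ except with probability
$A\exp(-\Lambda/A)$.

Suppose that $f\to\infty$. Then Conditions \ref{cond:general} hold, because
$\max_iy_i\le1+A\Lambda\pi_n([1,\infty])$. By \eqref{eq:ends},
$$\Psi(h_{s,u})=u\sum_j\big(s_j^2-(1-(2j-1)u)s_j\big),\qquad\Psi(s\one_{[0,u)})=u\big(s^2-(u-1)s\big).$$
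Minimising these quadratics gives the formulas for $J$. For $\delta\le2/3$ we get
$J(1-\delta)=\delta^2(1-\delta)/4<J(1+\delta)$. Theorem \ref{thm:ldp} and the continuity of $J$ now
give the asymptotics of $\PP(\mathcal B_\delta)$.
\end{proof}

\end{document}
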